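\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Nuc}{\mathcal{N}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\cdim}{\operatorname{cdim}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\fa}{\mathtt{f}}
\newcommand{\sw}{\mathtt{s}}
\newcommand{\re}{\mathtt{r}}
\newcommand{\act}{\mathrm{active}}
\newcommand{\pas}{\mathrm{passed}}
\newcommand{\norm}[1]{\lVert#1\rVert}

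\begin{document}

\title[Contraction coefficients and conformal dimensions]
{Contraction coefficients and conformal dimensions\\ of self-similar groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  The contraction coefficient of a self-similar group is the rate at
  which word length decreases under taking sections. It has been asked
  whether there is a method to compute this number. We show that there
  is none, and determine all possible values. A number in $(0,1)$ is
  the contraction coefficient of a finitely generated contracting
  group if and only if it is upper semicomputable. In particular it
  may be transcendental, and even uncomputable. The same construction
  yields all possible conformal dimensions of limit spaces of
  self-replicating contracting groups.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Contracting self-similar groups are the algebraic counterpart of
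expanding dynamical systems. The iterated monodromy group of a
postcritically finite rational map is contracting. Conversely each
contracting group has a \emph{limit space}, which carries an expanding
map, see \cite{Nek05}.

The basic numerical invariant of such a group $G$, acting on the words
over an alphabet $X$, is its \defn{contraction coefficient}
$\rho(G)<1$. The number $\log|X|/\log(1/\rho(G))$ bounds the degree of
growth of the orbits \cite[Proposition~8.11]{BGN}. It is also the
infimum of the Hausdorff dimensions of the visual metrics on the limit
space \cite{Nek26}. For the Grigorchuk group $\rho=1/2$, and for
self-replicating actions of $\Z^n$ it is the spectral radius of a
rational matrix. Finding a method to compute $\rho(G)$ in general is
stated as an open question by Bou-Rabee and Myropolska
\cite[Section~2.2]{BRM}.

\smallskip
We answer this question by determining which numbers occur. A real
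number is \defn{upper semicomputable} if it is the infimum of a
computable sequence of rationals. It is \defn{lower semicomputable} if
its negative is upper semicomputable.

\begin{theorem}
  \label{thm:rho}
  A number $\rho\in(0,1)$ is the contraction coefficient of a finitely
  generated contracting group if and only if it is upper
  semicomputable. The group may be chosen to be self-replicating.
\end{theorem}

Thus $1/\pi$ is a contraction coefficient, and so are numbers whose
digits no algorithm can list. We know of no earlier example where
$\rho(G)$ was shown to be transcendental.

A finer invariant is the Ahlfors regular conformal dimension $\cdim(G)$
of the limit space, see \cite{HP} and \cite{Nek26}. Matte Bon,
Nekrashevych, and Zheng proved that $G$ is amenable if $\cdim(G)<2$
\cite{MNZ}. Methods to estimate this dimension were given by Pilgrim
and Thurston \cite{PT} and by Nekrashevych \cite{Nek26}.

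\begin{theorem}
  \label{thm:dim}
  A number $\delta\geq1$ equals $\cdim(G)$ for some finitely generated,
  self-replicating, contracting group $G$ if and only if it is upper
  semicomputable.
\end{theorem}

Neither invariant can be estimated, even crudely, by an algorithm.

\begin{cor}
  \label{cor:gap}
  Let $0<\epsilon<1/2$. Consider finite automata that generate a
  self-replicating contracting group $G$. No algorithm separates those
  with $\rho(G)<\epsilon$ from those with $\rho(G)>1-\epsilon$. No
  algorithm separates those with $\cdim(G)<1+\epsilon$ from those with
  $\cdim(G)>1/\epsilon$.
\end{cor}

The model for these statements is the theorem of Hochman and
Meyerovitch on entropies of multidimensional shifts of finite type
\cite{HM}. From there we take the idea to encode a real number as a
frequency, and to let a Turing machine exclude the unwanted
values. Machines were simulated in automaton groups by Gillibert
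\cite{Gil} and by Bartholdi and Mitrofanov \cite{BaM}. They showed that
the order problem is unsolvable, in \cite{BaM} even for contracting
groups.

For the order problem it is enough to follow one well-chosen group
element. The contraction coefficient however depends on \emph{all}
elements, most of which encode no computation. This resembles the
difficulty in Hooper's immortality problem \cite{Hoo}. In addition a
group acts by permutations, so an incorrect move cannot simply be
forbidden.

We store the content of the $r$-th cell of a tape at all positions of a
word that have $2$-adic valuation $r$. Words of this form describe the
Schreier graphs of Grigorchuk's groups \cite{Gri}, see
\cite{GLN}. Keeping every $K$-th letter, where $K$ is odd, shortens
such a word and leaves the tape unchanged. Writing on the tape forces
an arbitrary word into this form. Misreading a cell deletes the
midpoints of palindromes, upon which the word cancels. This use of
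palindromes goes back to Grigorchuk's groups and to Nekrashevych's
fragmentations of dihedral groups \cite{Nek18}.

\smallskip
Section~\ref{sec:contracting} contains the definitions and the proof
that both invariants are upper semicomputable. In
Section~\ref{sec:machines} we associate a group to a simple kind of
machine. That this group detects every misreading is shown in
Section~\ref{sec:tape}. Upper and lower bounds for the two invariants
are obtained in Sections~\ref{sec:upper} and~\ref{sec:lower}. In
Section~\ref{sec:program} we program the machine and prove the results
above. Some questions are listed in Section~\ref{sec:open}.

\subsection{Notation}

Groups act on the right, so words are applied from left to right. Word
length in a group is denoted by $\ell$. The $2$-adic valuation of
$i\in\Z$ is $\nu(i)$, where $\nu(0)=\infty$. We write $\norm{\cdot}_p$
for the $\ell^p$-norm of a function on a finite set.

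\section{Contracting groups}
\label{sec:contracting}

Let $X$ be a finite set with $|X|\geq 2$, and $X^*$ be the rooted tree
of finite words over $X$. The \defn{section} $g|_v$ of an automorphism
$g$ at $v\in X^*$ is defined by $(vu)^g=v^gu^{g|_v}$. Then
\begin{equation*}
  g|_{vu}=(g|_v)|_u \quad\text{and}\quad (gh)|_v=g|_v\,h|_{v^g}.
\end{equation*}
A group $G$ of automorphisms is \defn{self-similar} if it is closed
under taking sections. It is \defn{self-replicating} if in addition it
is transitive on $X$, and $g\mapsto g|_x$ maps the stabilizer of some
$x\in X$ onto $G$. A self-similar group is \defn{contracting} if there
is a finite set that contains, for each $g\in G$, all but finitely many
of the sections $g|_v$, $v\in X^*$. The smallest such set is the
\defn{nucleus} $\Nuc$. It contains $1$ and is closed under inverses and
sections.

Let $G$ be infinite, finitely generated, and self-similar. Put
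\begin{equation*}
  \rho_n=\limsup_{\ell(g)\to\infty}\,\max_{v\in X^n}
  \frac{\ell(g|_v)}{\ell(g)},
  \qquad
  \rho(G)=\lim_{n\to\infty}\rho_n^{1/n}.
\end{equation*}
Note that $\rho_n$ is the infimum of all $r$ for which
$\ell(g|_v)-r\ell(g)$ is bounded above on $G\times X^n$. Hence
$\rho_{n+m}\leq\rho_n\rho_m$ and $\rho(G)=\inf\rho_n^{1/n}$. Iterating
such a bound shows that for $\rho(G)<r<1$ there is a $C$ with
\begin{equation}
  \label{eq:contract}
  \ell(g|_v)\leq Cr^{|v|}\ell(g)+C
  \quad\text{for all } g\in G,\ v\in X^*.
\end{equation}
The number $\rho(G)$ is independent of the generating set, and $G$ is
contracting if and only if $\rho(G)<1$, see
\cite[Section~2.11]{Nek05}.

\smallskip
Now let $G$ be contracting. The graph $\Gamma_n$ has vertex set $X^n$,
and an edge $(v,s)$ from $v$ to $v^s$ for each $s\in\Nuc$. The path that
starts at $v$ and follows $s_1,\dots,s_j$ is \defn{essential} if
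$(s_1\cdots s_j)|_v\notin\Nuc$. A function $\phi\geq0$ on the edges is
\defn{admissible} if its sum along each essential path is at least
$1$. For $p\geq1$ let
\begin{equation*}
  \Mod_p(n)=\inf\{\norm{\phi}_p^p \mid \phi \text{ admissible}\},
  \qquad
  \theta_p=\lim_{n\to\infty}\Mod_p(n)^{1/(np)}.
\end{equation*}
We need only one fact about conformal dimension, a version of a theorem
of Carrasco Piaggio \cite{Car}. It is not used for
Theorem~\ref{thm:rho}.

\begin{theorem}[{Nekrashevych \cite[Section~1.1]{Nek26}}]
  \label{thm:nek}
  The function $p\mapsto\theta_p$ is non-increasing, and
  $\cdim(G)=\inf\{p\mid\theta_p<1\}$.
\end{theorem}

\begin{prop}
  \label{prop:necessary}
  Let $G$ be infinite, finitely generated, and contracting. Then
  $\rho(G)$ and $\cdim(G)$ are upper semicomputable.
\end{prop}

\begin{proof}
  The generators of $G$ are given by a finite automaton. So the word
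  problem is solvable, and
  \begin{equation*}
    r(n,m)=\tfrac1m\max\{\ell(g|_v)\mid \ell(g)\leq m,\ v\in X^n\}
  \end{equation*}
  is computable. Cutting a word into pieces of length at most $m$ gives
  $\rho_n\leq r(n,m)$. On the other hand
  $\limsup_m r(n,m)\leq\rho_n$. Thus $\rho(G)=\inf_{n,m}r(n,m)^{1/n}$.

  \smallskip
  For the dimension we use the usual submultiplicativity of moduli
  (compare \cite{Car}), in the form
  \begin{equation}
    \label{eq:submult}
    \Mod_p(n+m)\leq 3^p|\Nuc|^3\Mod_p(n)\Mod_p(m).
  \end{equation}
  Let $\phi,\psi$ be admissible on $\Gamma_n,\Gamma_m$. For $u\in X^m$
  let $\psi^*(u)$ be the maximum of $\psi$ on the edges starting within
  distance $3$ of $u$. Then \eqref{eq:submult} follows once we show
  that $\chi(vu,s)=3\phi(v,s)\psi^*(u)$ is admissible.

  Cut an essential path in $\Gamma_{n+m}$ successively into shortest
  pieces that are essential in $\Gamma_n$, and a remainder. There is at
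  least one piece, since $\Nuc$ is closed under sections. At level $n$
  the section of a piece is a product of two elements of $\Nuc$, and
  that of the remainder lies in $\Nuc$. Together they form an essential
  path in $\Gamma_m$. Assign to each piece its two edges, and to the
  last piece also the edge of the remainder. If $(vu,s)$ is an edge of
  a piece, then the edges assigned to this piece start within distance
  $3$ of $u$. Since the piece has $\phi$-length at least $1$, its
  $\chi$-length is at least the $\psi$-length of the assigned
  edges. So $\chi$ is admissible.

  By \eqref{eq:submult} we have $\theta_p<1$ if and only if
  $3^p|\Nuc|^3\norm{\phi}_p^p<1$ for some rational admissible $\phi$ on
  some $\Gamma_n$. Admissibility is decidable. Indeed by truncating and
  removing loops it suffices to test paths of length at most
  $|X|^n|\Nuc|$. So the rational $p$ with $\theta_p<1$ can be
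  enumerated, and Theorem~\ref{thm:nek} applies.
\end{proof}

\section{Machines and their groups}
\label{sec:machines}

\subsection{Machines}

Fix an odd integer $K\geq3$, a finite set $A$, and a symbol
$\#\notin A$. We use the following \defn{labels}: the \defn{fast wait}
$\fa$, the \defn{slow wait} $\sw$, the \defn{reset} $\re$, and the
\defn{steps} $(a,b)\in A^2\cup\{(\#,\#)\}$. The label $\fa$ has
\defn{weight} $1$. All other labels have weight $K$ and are called
\defn{slow}.

\begin{definition}
  \label{def:machine}
  A \defn{machine} is a finite directed graph with labeled edges, whose
  vertices are called \defn{states}, such that
  \begin{enumerate}[\upshape(M1)]
  \item each state is the end of an edge labeled $\sw$;
  \item along any path, the steps that follow a reset (up to the next
    reset) alternate between $A^2$ and $(\#,\#)$, beginning with
    $A^2$. The number of steps between two consecutive resets is even.
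  \end{enumerate}
\end{definition}

A path $\gamma$ operates on a tape with cells $0,1,2,\dots$. A reset
puts the head on cell $0$. The step $(a,b)$ reads $a$, writes $b$, and
moves the head to the next cell. Waits do nothing. Steps before the
first reset of $\gamma$ are ignored, they visit no cell. By (M2) the
even cells hold symbols from $A$, and the odd cells hold $\#$.

The path $\gamma$ is \defn{consistent} if each step at a previously
visited cell reads the symbol that was last written there. At any time
after the first reset the visited cells are $0,\dots,R-1$ for some
$R\geq0$, and the head is on a cell $h\leq R$. A step is \defn{free} if
it precedes the first reset, or is made when $h\geq R-1$. We denote the
number of free steps by $F(\gamma)$, and the product of the weights
along $\gamma$ by $\Pi(\gamma)$.

\subsection{The group of a machine}

Let a machine with set of states $Q\neq\emptyset$ be given, as well as
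an integer $J\geq2$. Put
\begin{equation*}
  \Sigma=Q\times(A\cup\{\#\})\times\{\act,\pas\}.
\end{equation*}
Let $L$ be the elementary abelian $2$-group with basis $\Sigma$,
written multiplicatively. Let
\begin{equation*}
  H=L*\langle\beta\mid\beta^2\rangle,
  \qquad \widehat G=H*\langle t\rangle.
\end{equation*}
Lengths refer to the generating set
$S=(L\setminus\{1\})\cup\{\beta,t^{\pm1}\}$.

The points of $\frac12\Z$ are called \defn{walls}, and the components
of $\R\setminus\frac12\Z$ are called \defn{chambers}. Each chamber has
one integer and one non-integer wall. We let every $\sigma\in\Sigma$
move a chamber across its integer wall, and $\beta$ move it across the
other one. These moves commute with the isometries
$x\mapsto\pm x+i$, $i\in\Z$, which act transitively on chambers.

For an edge $e$ of weight $k$ let $X_e$ be a copy of the set of the
$2k$ chambers modulo $k\Z$. If $e$ is a step, we take instead the
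product of this set with $\Z/2$, and call the second coordinate $c$ the
\defn{counter}. The alphabet is
\begin{equation*}
  X=\bigsqcup_e X_e\sqcup\{o_1,\dots,o_{2J}\}.
\end{equation*}
The elements $o_i$ form the \defn{corridor}. The generators act as
follows, where all sections that are not mentioned are trivial.

\begin{itemize}
\item On $X_e$ the element $\beta$ moves the chamber. Its section is
  $\beta$ if the wall crossed is $\equiv k/2 \bmod k$.
\item On $X_e$ each $\sigma\in\Sigma$ moves the chamber. Its section is
  $\sigma'$, as defined below, if the wall crossed is
  $\equiv0\bmod k$. If $e$ is a step, $\sigma$ is active, and the wall
  crossed is $\equiv1\bmod K$, then $\sigma$ adds $1$ to the counter.
\item The group $H$ fixes each element of the corridor.
\item The element $t$ permutes $X$ in a single cycle, with
  $o_i^t=o_{i+1}$ for $i<2J$. Its section at $o_J$ is $t$.
\end{itemize}

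Let $e$ lead from $q$ to $q'$. If the state of $\sigma$ is not $q$, we
set $\sigma'=1$. For $\sigma=(q,z,\mu)$ we set
\begin{equation}
  \label{eq:rule}
  \sigma'=
  \begin{cases}
    (q',z,\act) & \text{if $e$ is a reset,}\\
    (q',b,\pas) & \text{if $e$ is a step $(a,b)$, $\mu=\act$, $c=1$, $z=a$,}\\
    1 & \text{if $e$ is a step $(a,b)$, $\mu=\act$, $c=1$, $z\neq a$,}\\
    (q',z,\mu) & \text{otherwise.}
  \end{cases}
\end{equation}
In the second and third case we say that $\sigma$ is \defn{tested}.

These rules respect the relations of $\widehat G$. This is clear for
$\beta^2$. At a wall $\not\equiv0\bmod k$ the elements of $\Sigma$ act
by commuting involutions with trivial sections. At a wall
$\equiv0\bmod k$ they keep the counter, exchange the two adjacent
chambers, and have the same section in $L$ at both. Thus sections
$g|_v\in\widehat G$ are defined for all $g\in\widehat G$, and
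$\widehat G$ acts on $X^*$. The \defn{group of the machine} is the image
$G$ of this action. It is generated by a finite automaton with states
$\Sigma\cup\{\beta,t,1\}$. It is infinite, since $t$ is an adding
machine.

\begin{example}
  Let the machine be a single loop $e$ labeled $\sw$. Then all
  $\sigma\in\Sigma$ act alike on $X_e^*$. There $H$ acts as the infinite
  dihedral group, and taking sections divides lengths by $K$.
\end{example}

\begin{lemma}
  \label{lem:replicating}
  The group $G$ is self-replicating. If it is contracting, its nucleus
  contains the images of $\Sigma\cup\{\beta,t\}$.
\end{lemma}

\begin{proof}
  Each element of $\Sigma\cup\{\beta,t\}$ is a first level section of an
  element of this set. For $\Sigma$ this follows from (M1). The second
  claim follows. For each $x\in X$ there is a power $t_x$ of $t$ that
  maps $o_{J+1}$ to $x$ with trivial section. Then $t_x\,g\,t_{x^g}^{-1}$
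  fixes $o_{J+1}$ and has section $g|_x$ there. This gives the first
  claim.
\end{proof}

\section{Reading the tape}
\label{sec:tape}

A vertex $v\in X^*$ is \defn{alive} if $\{g|_v\mid g\in H\}$ is an
infinite subset of $H$, and \defn{dead} otherwise. This depends only on
the $H$-orbit of $v$. Prefixes of alive vertices are alive.

The vertices in $X_{e_1}\cdots X_{e_n}$ are said to \defn{lie over}
$e_1\dots e_n$. They form an $H$-invariant set. Each alive vertex lies
over a path of the machine. Indeed $H$ has trivial sections in the
corridor, and only the sections $1,\beta$ on $X_eX_{e'}$ if $e'$ does
not start at the end of $e$. If $v$ lies over $\gamma$ we write
$\Pi(v)=\Pi(\gamma)$.

\begin{prop}
  \label{prop:alive}
  Let $\gamma$ be a path of length $n$. If $\gamma$ is not consistent,
  all vertices over $\gamma$ are dead. Otherwise at most
  $2^{n+F(\gamma)}\Pi(\gamma)$ of them are alive.
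\end{prop}

The proof uses two lemmas. In this section a \emph{word} is a word in
$\Sigma\cup\{\beta\}$. Its section $w|_v$ is the word obtained by taking
sections letter by letter and omitting the trivial ones.

A word and an initial chamber $D$ determine a \defn{walk}, in which each
letter crosses one wall. The \defn{rank} of a letter from $\Sigma$ that
crosses the wall $i$ is $\nu(i)$. Letters $\beta$ have no rank.

\begin{definition}
  \label{def:fit}
  A \defn{configuration} consists of a state $q$, integers
  $0\leq h\leq R$, and symbols $z_0,\dots,z_{R-1}\in A\cup\{\#\}$. A word
  \defn{fits} it from the chamber $D$ if in the walk from $D$
  \begin{itemize}
  \item all letters from $\Sigma$ have state $q$;
  \item a letter is active if and only if its rank is at least $h$;
  \item each letter of rank $r<R$ has symbol $z_r$.
  \end{itemize}
\end{definition}

Fitting is preserved when $D$ is moved by $x\mapsto\pm x+i$ with
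$i\in2^R\Z$.

\begin{lemma}
  \label{lem:sample}
  Fix a configuration, a chamber $D$, an edge $e$ starting at $q$, and
  $x\in X_e$. There is a chamber $D'$, independent of the counter of
  $x$, such that the following holds for each word $w$ that fits from
  $D$.
  \begin{enumerate}[\upshape(1)]
  \item The word $w|_x$ is obtained by applying \eqref{eq:rule} to a
    subsequence $w'$ of $w$, which fits the same configuration from
    $D'$.
  \item Let $e$ be a step. For one value of the counter of $x$ the
    tested letters of $w'$ are those of rank $h$. For the other value
    they are those of rank greater than $h$. Which value is which does
    not depend on $w$.
  \end{enumerate}
\end{lemma}

In the first case of (2) we call $x$ \defn{aligned}.

\begin{proof}
  The weight $k$ of $e$ is odd. So after moving $D$ by some
  $x\mapsto\pm x+i$ with $i\in2^R\Z$, we may assume that $D$ represents
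  the chamber of $x$. Let $w'$ consist of the letters that cross walls
  in $\frac k2\Z$. After dividing by $k$ these crossings form the walk
  of $w'$ from the chamber $D'\supset\frac1kD$. Since $\nu(ki)=\nu(i)$,
  ranks are unchanged. This proves (1).

  Let $e$ be a step. The active letters of $w$ are those crossing walls
  in $2^h\Z$. So the counter changes exactly when the walk crosses a
  wall $i\in2^h\Z$ with $i\equiv1\bmod K$. There is exactly one such wall
  between consecutive multiples of $2^hK$. Hence the counter equals
  $c_0+j\bmod2$ whenever the wall $2^hKj$ is crossed. Here $c_0$ does
  not depend on $w$, and changes with the counter of $x$. The two cases
  in (2) are $c_0=0$ and $c_0=1$.
\end{proof}

\begin{lemma}
  \label{lem:collapse}
  Let $r\geq0$ and $\sigma_0,\dots,\sigma_{r-1}\in\Sigma$. Consider any
  word together with a walk. Replace each letter of rank $i<r$ by
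  $\sigma_i$, each letter of rank $r$ by $1$, and each letter of greater
  rank by an arbitrary element of $L$. Then the resulting element of $H$
  has length at most $2^{r+3}$.
\end{lemma}

\begin{proof}
  Cut the word at the letters of rank greater than $r$. Each piece walks
  in an open interval $I$ between consecutive multiples of $2^{r+1}$.
  Every wall in $I$ contributes a fixed element of order at most $2$
  whenever it is crossed. So the value of a piece depends only on its
  first and last chamber, and has length less than $2^{r+2}$.

  A piece between two cuts starts and ends at end chambers of $I$. If
  these agree, its value is $1$. Otherwise its value is the product of
  the contributions of all walls in $I$. These are symmetric about the
  midpoint of $I$, which has valuation $r$ and contributes $1$. So the
  value is again $1$. What remains is the first piece, an element of
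  $L$, and the last piece.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:alive}]
  A path containing a reset ends in a configuration. It is given by the
  final state, the position $h$ of the head, and the symbols last
  written in the $R$ visited cells.

  \begin{claim}
    Let $v$ be an alive vertex over a path $\gamma$ that contains a
    reset. Then $\gamma$ is consistent. Moreover there is a chamber $D$
    such that for \emph{every} word $w$ the word $w|_v$ fits the final
    configuration of $\gamma$ from $D$.
  \end{claim}

  If $\gamma$ ends with its first reset, then $R=h=0$ and the claim is
  immediate from \eqref{eq:rule}. Assume it holds for $v$, and that $vx$
  is alive, where $x\in X_e$. We apply Lemma~\ref{lem:sample} to the
  words $w|_v$. If $e$ is a wait or a reset, this gives the claim for
  $vx$. So let $e$ be a step $(a,b)$.

  \smallskip
  \emph{Case 1: $h\leq R-2$.} Suppose $x$ is not aligned. Then the
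  letters of rank $h+1$ are tested. By (M2) exactly one of $a$,
  $z_{h+1}$ equals $\#$, so all these letters are deleted. Letters of
  smaller rank only change their state. By Lemma~\ref{lem:collapse} with
  $r=h+1$ the sections $w|_{vx}$ have bounded length. Thus $vx$ is dead,
  a contradiction.

  So $x$ is aligned. If $a\neq z_h$, Lemma~\ref{lem:collapse} with $r=h$
  gives the same contradiction. Hence the step reads the correct
  symbol. The letters of rank $h$ become $(q',b,\pas)$, all others only
  change their state, and the claim holds for $vx$.

  \smallskip
  \emph{Case 2: $h\geq R-1$.} If $h=R$, the step visits a new cell. If
  $h=R-1$, then $R$ is the number of steps between two earlier
  consecutive resets, hence even. So cell $h$ is odd and
  $a=z_h=\#$. In both cases the path remains consistent, and afterwards
  exactly the cells $0,\dots,h$ have been visited.

  The subsequences $w'$ from Lemma~\ref{lem:sample} also fit the
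  configuration shortened to $z_0,\dots,z_{h-1}$. This remains true if
  $D'$ is translated by $2^h$, which exchanges rank $h$ with the ranks
  greater than $h$. So we may assume that the tested letters are those
  of rank $h$. Each of them becomes $(q',b,\pas)$ or is deleted.
  Deleting a letter that crosses the wall $i\in2^h\Z$ reflects the rest
  of the walk in $i$. This reflection preserves $\min(\nu,h+1)$, since
  $2i-j\equiv-j\bmod2^{h+1}$. Hence $w|_{vx}$ fits the new
  configuration. The claim is proved.

  \smallskip
  It remains to count. If $e$ has weight $k$, then $|X_e|=2k$ for waits
  and resets, and $|X_e|=4k$ for steps. For a step that is not free, only
  the $2k$ aligned elements $x$ can extend a given alive vertex, by
  Case~1.
\end{proof}

\section{Upper bounds}
\label{sec:upper}

We now consider all of $G$. The corridor makes the letters $t^{\pm1}$
disappear so quickly that they do not affect our invariants. Define
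$\omega_n\colon X^n\to[0,1]$ by $\omega_n(v)=1/\Pi(v)$ if $v$ is alive,
and $\omega_n(v)=0$ otherwise.

\begin{prop}
  \label{prop:upper}
  Let $1<p\leq\infty$ and $\kappa<1$. Assume that
  $2|X|^{1/p}/J<\kappa$, and that $\norm{\omega_n}_p<\kappa^n$ for some
  $n\geq 1$. Then $G$ is contracting and $\rho(G)\leq\kappa$. If
  $p<\infty$, then also $\theta_p<1$.
\end{prop}

In this section words are over $S$. A word in
$(L\setminus\{1\})\cup\{\beta\}$ is called an \defn{$H$-word}. Its
letters are of two \defn{types}, $L$ and $\beta$. A \defn{turn} is a
pair of adjacent letters of different types. For $g\in\widehat G$ let
$\tau(g)$ be the least number of letters $t^{\pm1}$ in a word
representing $g$.

\begin{lemma}
  \label{lem:shrink}
  \mbox{}
  \begin{enumerate}[\upshape(1)]
  \item Let $w$ be an $H$-word, and let $v$ lie over a path. Then $w$ has
    at least $\Pi(v)$ times as many turns as $w|_v$.
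  \item For $g\in\widehat G$ and $x\in X$ we have
    $\tau(g|_x)\leq\tau(g)/J+1$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (1) It suffices to treat $v\in X_e$, where $e$ has weight $k$. Assign
  to a letter of type $L$ the integer wall of the current chamber, and
  to $\beta$ the other wall. The walls of adjacent letters differ by
  $1/2$ at a turn, and agree otherwise. Two letters with non-trivial
  sections of different types have walls at distance at least $k/2$. So
  there are at least $k$ turns between them.

  (2) Follow a word for $g$ from $x$. A section $t^{\pm1}$ occurs only on
  moving between $o_J$ and $o_{J+1}$. During one stay in the corridor
  these sections alternate in sign, and all other sections are
  trivial. So they cancel to at most one letter. To reach $o_J$ or
  $o_{J+1}$ from outside the corridor takes at least $J$ letters
  $t^{\pm1}$. At most one stay does not begin outside.
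\end{proof}

Let $a,b\colon X^m\to[0,\infty)$. Follow a word $w$ from a vertex
$u\in X^m$. A letter applied at the vertex $u'$ is charged $b(u')$ if it
is $t^{\pm1}$, and $a(u')$ otherwise. The total is denoted by
$\cost_{a,b}(w,u)$.

Fix $n$. Let $C\geq1$ be an integer bounding the length in $H$ of $g|_v$
for all $g\in H$ and all dead $v\in X^n$. Let $a^*(u)$ be the maximum of
$a(u^g)$ over $\ell(g)\leq C$. For $v\in X^n$ and $u\in X^m$ put
\begin{equation}
  \label{eq:weights}
  a'(vu)=\omega_n(v)a(u),\qquad b'(vu)=(2/J)^nb(u)+Ca^*(u).
\end{equation}

\begin{lemma}
  \label{lem:cost}
  For each word $w$ and all $v\in X^n$, $u\in X^m$ there is a word $w'$
  representing $w|_v$ such that
  \begin{equation*}
    \cost_{a,b}(w',u)\leq\cost_{a',b'}(w,vu)
    +C\norm{a}_\infty+\norm{b}_\infty.
  \end{equation*}
\end{lemma}

\begin{proof}
  Follow $w$ from $vu$. If a letter is applied at $v'u'$, where
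  $v'\in X^n$, we call its section at $v'$ its \emph{output}, and $u'$
  the \emph{tail}. The tail is moved by the outputs, and their product is
  $w|_v$. We obtain $w'$ by simplifying this product.

  \smallskip
  Consider a maximal $H$-subword of $w$, starting at $v'u'$. If $v'$ is
  dead, replace its outputs by a shortest word for their product. This
  has at most $C$ letters.

  If $v'$ is alive, replace each maximal run of non-trivial outputs of
  the same type by its product, which is at most one letter. Consider a
  run other than the first. Take the letters of $w$ after the last output
  of the previous run, up to and including the first output of this
  run. There are at least $\Pi(v')$ of them by
  Lemma~\ref{lem:shrink}(1). They all have the same tail $u''$, and each
  is charged $a(u'')/\Pi(v')$. So they pay for the letter replacing the
  run, which is applied at $u''$.

  In either case at most $C$ letters are unpaid, and they are applied
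  within distance $C-1$ of $u'$. If the subword is preceded by a letter
  $t^{\pm1}$, the term $Ca^*$ in the charge of that letter pays for
  them. For the one possible exception we use $C\norm{a}_\infty$.

  \smallskip
  Outputs $t^{\pm1}$ occur only while the last entry of $v'$ stays in the
  corridor. As in Lemma~\ref{lem:shrink}(2), the outputs of one stay
  cancel, except possibly for the first one. If the stay begins with $w$,
  we pay for this output by $\norm{b}_\infty$.

  Otherwise let $g$ be the subword from the letter that begins the stay
  to the letter giving this output. All letters of $g$ have the same tail
  $u''$. The section of $g$ at level $n-1$ moves a point outside the
  corridor to $o_J$ or $o_{J+1}$, so it has $\tau\geq J\geq 2$. By
  Lemma~\ref{lem:shrink}(2) we have $\tau(f)\geq(J/2)\tau(f|_x)$ whenever
  $\tau(f|_x)\geq2$. Hence $\tau(g)\geq(J/2)^n$. So the terms
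  $(2/J)^nb(u'')$ in the charges of $g$ pay for the output.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
  Let $a_0=b_0=1$ on $X^0$. Define $a_j,b_j$ on $X^{jn}$ by iterating
  \eqref{eq:weights}. Then
  \begin{equation*}
    \norm{a_{j+1}}_p=\norm{\omega_n}_p\norm{a_j}_p,\qquad
    \norm{b_{j+1}}_p\leq\big(2|X|^{1/p}/J\big)^n\norm{b_j}_p
    +C'\norm{a_j}_p,
  \end{equation*}
  where $C'$ is independent of $j$. So both norms are $O(\kappa^{jn})$,
  and the same holds for the supremum norms. Applying
  Lemma~\ref{lem:cost} $j$ times gives
  \begin{equation}
    \label{eq:length_cost}
    \ell(w|_u)\leq\cost_{a_j,b_j}(w,u)+C_1
    \quad\text{for all words $w$ and all } u\in X^{jn},
  \end{equation}
  with $C_1$ independent of $j$. This holds in $\widehat G$, hence in
  $G$. Thus $\rho_{jn}=O(\kappa^{jn})$ and $\rho(G)\leq\kappa$.

  \smallskip
  Let $p<\infty$. Represent the elements of $\Nuc$ by words of length at
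  most $C_2$. Choose $m$ such that $g|_{u'}\in\Nuc$ whenever
  $\ell(g)\leq C_1+1$ and $u'\in X^m$. For $u\in X^{jn}$, $u'\in X^m$, and
  $s\in\Nuc$ put
  \begin{equation*}
    \phi(uu',s)=C_2\max_{\ell(g)\leq C_2}(a_j+b_j)(u^g).
  \end{equation*}
  Let $w$ be the word of an essential path from $uu'$. Then
  $\ell(w|_u)>C_1+1$, so its cost exceeds $1$ by
  \eqref{eq:length_cost}. Hence $\phi$ is admissible. It follows that
  $\Mod_p(jn+m)=O(\kappa^{jnp})$, and $\theta_p<1$.
\end{proof}

\section{Lower bounds}
\label{sec:lower}

Lower bounds have to hold in $G$, which has more relations than
$\widehat G$. Therefore we count distinct sections instead of estimating
their lengths.

\begin{prop}
  \label{prop:lower}
  Assume $G$ is contracting. Let $e_1e_2\dots$ be an infinite consistent
  path with infinitely many slow edges, in which no step precedes the
  first reset. Put $\Pi_n=\Pi(e_1\dots e_n)$. Then
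  \begin{equation*}
    \rho(G)\geq\limsup_{n\to\infty}\Pi_n^{-1/n}
    \quad\text{and}\quad
    \Mod_p(n)\geq(|\Nuc|+1)^{-p}\,2^n\,\Pi_n^{1-p}.
  \end{equation*}
\end{prop}

\begin{proof}
  Let $z_r$ be the first symbol read in cell $r$, or any symbol if this
  cell is never visited. With this initial tape, and the head on cell $0$,
  every step of the path reads the correct symbol. Let $q$ be the initial
  state. Consider the infinite word
  \begin{equation*}
    w=\sigma_1\beta\sigma_2\beta\cdots,
    \quad\text{where } \sigma_i=(q,z_{\nu(i)},\act).
  \end{equation*}
  Call a vertex $v$ over $e_1\dots e_n$ \emph{good} if $w|_v$ is infinite,
  alternates between $\Sigma$ and $\beta$, and for all large $R$ fits (from
  some chamber) the configuration given by the first $R$ cells after $n$
  edges. The root is good, as is seen from the chamber $(1/2,1)$.

  Let $v$ be good, and let $e_{n+1}$ have weight $k$. By
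  Lemma~\ref{lem:sample} each of the $2k$ chambers gives a good vertex
  $vx$. For a step we take the aligned counter; one of the two values
  serves for arbitrarily large $R$, hence for all large $R$. No letter is
  deleted by \eqref{eq:rule}. The walk of an alternating word is
  monotone, so exactly one of any $k$ consecutive letters of $w|_v$
  contributes to $w|_{vx}$. Thus the set $V_n$ of good vertices over
  $e_1\dots e_n$ obtained in this way has $2^n\Pi_n$ elements.

  Each non-empty subword $g$ of $w|_v$, $v\in V_n$, is non-trivial in
  $G$. Indeed if $g$ is trivial, it fixes the chambers modulo $k$, so its
  number of letters is divisible by $2k$. Its contribution to $w|_{vx}$ is
  again trivial, and is $k$ times shorter. This cannot continue through
  infinitely many slow edges.

  Hence for $v\in V_n$ and $N\geq1$ the following holds.
  \begin{equation}
    \label{eq:distinct}
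    \begin{gathered}
      \text{The prefixes of $w$ with at most $N\Pi_n$ letters}\\
      \text{have at least $N$ distinct sections in $G$ at $v$.}
    \end{gathered}
  \end{equation}

  Suppose $\rho(G)<r<\limsup\Pi_n^{-1/n}$. Then $\liminf r^n\Pi_n=0$. By
  \eqref{eq:contract} and \eqref{eq:distinct} the ball of radius $C+1$ in
  $G$ has at least $N$ elements for every $N$. This is impossible.

  Now let $N=|\Nuc|+1$, and let $\phi$ be admissible on $\Gamma_n$. By
  Lemma~\ref{lem:replicating} the first $N\Pi_n$ letters of $w$ define a
  path in $\Gamma_n$ from each $v\in V_n$. By \eqref{eq:distinct} it has an
  essential initial segment, so its $\phi$-length is at least $1$. For
  fixed $i$ the $i$-th edges of these paths are distinct. Summing over $v$
  and using H\"older's inequality gives
  \begin{equation*}
    |V_n|\leq N\Pi_n|V_n|^{1-1/p}\norm{\phi}_p.
  \end{equation*}
  This is the second inequality.
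\end{proof}

\section{Programming the machine}
\label{sec:program}

Fix integers $P,B\geq1$ and a lower semicomputable $\eta\in[0,1)$. Put
\begin{equation*}
  E=14+B\eta,\qquad \alpha=\frac{E}{E+P}.
\end{equation*}
We construct a machine for which $\alpha$ is the least asymptotic
frequency of slow edges on consistent paths.

\subsection{Rounds}

For $y\in\{0,1\}^{\mathbb N}$ let $[y]=\sum_{j\geq0}y_j2^{-j-1}$. There is
a deterministic Turing machine $T$ with oracle $y$ that halts if and only
if $[y]<\eta$. It searches for a $j$ such that
$\sum_{i<j}y_i2^{-i-1}+2^{-j}$ is less than the $j$-th term of a
computable non-decreasing sequence converging to $\eta$. By the usual
block coding we may assume that $T$ has one head on a one-sided tape with
\defn{sites} $0,1,\dots$. Site $j$ carries the read-only bit $y_j$ and one
work bit. Initially all work bits are $0$ and the head is at site $0$.

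Let $A=\{0,1\}^5$. The five bits are called \emph{clock}, \emph{timer},
\emph{oracle}, \emph{work}, and \emph{marker}. Cell $2j$ stores site $j$,
and the marker shows the position of the head of $T$. There are
$32^2+3=1027$ slow labels, whatever $T$ is.

A \defn{sweep} of \defn{depth} $k\geq0$ is a sequence of $2k+3$ labels
\begin{equation*}
  \re\,(a_0,b_0)(\#,\#)\cdots(a_k,b_k)(\#,\#),
\end{equation*}
where $a_j,b_j\in A$ have the same oracle bit. A \defn{round} is a sequence
\begin{equation*}
  \fa^P\,W_0\,\sw^{B\iota}\,W_1\cdots W_l,
\end{equation*}
where the $W_i$ are sweeps, $\iota$ is the oracle bit at the last site of
$W_0$, and the following holds.
\begin{enumerate}[\upshape(R1)]
\item The sweep $W_0$ reads clock bits $1\dots10$ and writes
  $0\dots01$. It writes timer bits $10\dots0$, and the initial work and
  marker bits of $T$.
\item For $i\geq1$ the sweep $W_i$ reads and writes clock bits
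  $0\dots01$. It changes the first timer bit $0$ to $1$ and copies the
  others. It carries out one move of $T$, from the state that $T$ has
  reached in this round. (In particular this is not a halting state.)
\item The sweep $W_l$ is the first one that writes timer bit $1$ at its
  last site.
\end{enumerate}

These conditions can be checked by a finite automaton that remembers the
state of $T$. So the rounds form a regular language $\RR$. Take a
deterministic automaton for $\RR^*$, and keep only the states that lie on
accepting paths. Add one new state $q_*$, with an edge labeled $\sw$ to
every state including itself. The result satisfies (M1) and (M2). This is
our machine. Apart from initial edges out of $q_*$, every path consists of
complete rounds and at most two partial rounds at its ends.

Consider a complete round in a consistent path. It adds $1$ to the binary
number formed by the clock bits. All its sweeps have the same depth $k$,
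namely the length of the carry. By the timer $l=k$. So the round simulates
the first $k$ moves of $T$, which stay within the sites $0,\dots,k$. It has
$P$ fast edges and
\begin{equation*}
  (k+1)(2k+3)+By_k
\end{equation*}
slow edges. Its labels are determined by the previous contents of the cells
it visits. Note that
\begin{equation}
  \label{eq:14}
  \sum_{k\geq0}2^{-k-1}\big((k+1)(2k+3)+By_k\big)=14+B[y].
\end{equation}

\begin{lemma}
  \label{lem:rounds}
  \mbox{}
  \begin{enumerate}[\upshape(1)]
  \item There is an infinite consistent path of complete rounds, on which
    the frequency of slow edges tends to $\alpha$ along a sequence of
    initial segments.
  \item Let $0<E'<E$, and let $m$ be large. In any consistent path, any
    $2^m$ consecutive complete rounds contain exactly one of depth at least
    $m$. The others together have at least $2^mE'$ slow edges.
  \end{enumerate}
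\end{lemma}

\begin{proof}
  (1) Start with all clock bits $0$ and an oracle with $[y]=\eta$. Then $T$
  never halts, so the path continues forever. Among the first $2^m-1$ rounds
  each depth $k<m$ occurs $2^{m-k-1}$ times. Now use \eqref{eq:14}.

  (2) The first $m$ clock bits run through all their values. So each depth
  $k<m$ occurs $2^{m-k-1}$ times, and one round has depth at least $m$. The
  oracle bits never change. Let $y$ be any sequence extending those that are
  read. The last mentioned round shows that $T$ makes at least $m$ moves on
  $y$.

  Let $\epsilon>0$. On the compact set $\{y\mid[y]\leq\eta-\epsilon\}$ the
  machine $T$ halts, hence it does so within a bounded number of moves. Thus
  $[y]>\eta-\epsilon$ if $m$ is large. The claim follows from
  \eqref{eq:14}, since this series converges uniformly in $y$.
\end{proof}

\subsection{The invariants}

\begin{theorem}
  \label{thm:values}
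  Let $G$ be the group of the machine above.
  \begin{enumerate}[\upshape(1)]
  \item If $J>2K$, then $G$ is contracting and $\rho(G)=K^{-\alpha}$.
  \item Let $\alpha\leq1/14$ and $\delta=1+1/(\alpha\log_2K)$. If
    $J>2|X|^{1/\delta}$, then $G$ is contracting and $\cdim(G)=\delta$.
  \end{enumerate}
\end{theorem}

Both conditions on $J$ hold for large $J$, since $|X|-2J$ does not depend on
$J$ and $\delta>1$.

\begin{proof}
  (1) Let $E'$ and $m$ be as in Lemma~\ref{lem:rounds}(2). A consistent path
  with $N$ complete rounds has at most $P(N+2)$ fast edges, and at least
  $(N-2^m)E'$ slow ones. If its length is $n$, it thus has at least
  $nE'/(E'+P)-O(1)$ slow edges. Since $E'<E$ is arbitrary,
  Proposition~\ref{prop:alive} gives
  $\limsup\norm{\omega_n}_\infty^{1/n}\leq K^{-\alpha}$. By
  Proposition~\ref{prop:upper} the group is contracting and
  $\rho(G)\leq K^{-\alpha}$. The opposite inequality follows from
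  Lemma~\ref{lem:rounds}(1) and Proposition~\ref{prop:lower}.

  \smallskip
  (2) Note that $2K^{\alpha(1-\delta)}=1$. Let $p>\delta$ and
  $\xi=2K^{1-p}$. Then
  \begin{equation}
    \label{eq:xi}
    \xi\leq2^{1-1/\alpha}\leq2^{-13}
    \quad\text{and}\quad
    2^P\xi^E=\big(2K^{\alpha(1-p)}\big)^{P+E}<1.
  \end{equation}
  Give each fast edge of a path the \emph{mass} $2$, each free step the mass
  $2\xi$, and each other slow edge the mass $\xi$. The mass of a path is the
  product of these numbers. By Proposition~\ref{prop:alive},
  $\norm{\omega_n}_p^p$ is at most the total mass of the consistent paths of
  length $n$. We show that the total mass of \emph{all} finite consistent
  paths is finite.

  The edges out of $q_*$ and the choice of the initial state contribute a
  bounded factor. The rest of a path is determined by its labels, so we may
  sum over sequences of labels. Since $1027\cdot2\xi<1/2$, all sequences of
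  slow labels together have mass at most $2$. So all possibilities for one
  complete or partial round together have mass at most $2^{P+2}$.

  By \eqref{eq:xi} we can choose $E'$ and $m$ as in
  Lemma~\ref{lem:rounds}(2) such that
  \begin{equation*}
    \zeta=2\big(2^P\xi^{E'}\big)^{2^m}<1.
  \end{equation*}
  Call a complete round \emph{deep} if its depth is at least $m$. Cut a
  consistent path after each deep round. The first and last part consist of
  at most $2^m+1$ complete or partial rounds, so they contribute a bounded
  factor. Every other part consists of $2^m-1$ rounds that are not deep,
  followed by a deep one.

  These $2^m-1$ rounds use only the cells $0,\dots,2m-1$, while the preceding
  deep round has visited the cells $0,\dots,2m+1$. So they contain no free
  step, and their labels are determined by the earlier labels. They have at
  least $2^mE'$ slow edges. The possibilities for the slow labels of the deep
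  round have total mass at most $2$. Hence, given the earlier labels, all
  possibilities for such a part have total mass at most $\zeta$. Summing the
  geometric series shows that the total mass is finite.

  In particular $\norm{\omega_n}_p<1$ for some $n$. By
  Proposition~\ref{prop:upper}, with $\kappa$ close to $1$, the group is
  contracting and $\theta_p<1$. For $1\leq p\leq\delta$,
  Lemma~\ref{lem:rounds}(1) and Proposition~\ref{prop:lower} give
  $\theta_p^p\geq2K^{\alpha(1-p)}\geq1$. Thus $\cdim(G)=\delta$ by
  Theorem~\ref{thm:nek}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:rho} and \ref{thm:dim}]
  The conditions are necessary by Proposition~\ref{prop:necessary}.

  For the converse note that every lower semicomputable $\alpha\in(0,1)$
  occurs above. Indeed choose $P$ with $E:=P\alpha/(1-\alpha)>14$, then
  $B>E-14$, and put $\eta=(E-14)/B$. This number is lower semicomputable.

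  Let $\rho\in(0,1)$ be upper semicomputable. Choose an odd $K>1/\rho$ and put
  $\alpha=\log(1/\rho)/\log K$. Then Theorem~\ref{thm:values}(1) gives a group
  with $\rho(G)=\rho$.

  Let $\delta>1$ be upper semicomputable. Choose an odd $K$ with
  $(\delta-1)\log_2K\geq14$ and put $\alpha=1/((\delta-1)\log_2K)$. Then
  Theorem~\ref{thm:values}(2) gives a group with $\cdim(G)=\delta$.

  These groups are self-replicating by Lemma~\ref{lem:replicating}. Finally
  $\delta=1$ is attained by the binary adding machine, whose limit space is
  the circle.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gap}]
  Given a Turing machine $U$, let $\eta=1/2$ if $U$ halts, and $\eta=0$
  otherwise. A machine $T$ for this $\eta$, and hence the automaton generating
  $G$, can be computed from $U$. We have
  \begin{equation*}
    \alpha=\frac{14+B/2}{14+B/2+P}\ \text{ if $U$ halts},
    \qquad
    \alpha=\frac{14}{14+P}\ \text{ otherwise}.
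  \end{equation*}
  For the first statement fix $K>\epsilon^{-2}$, a large $P$, and $B=2P$. Then
  $\rho(G)<\epsilon$ if $U$ halts, and $\rho(G)>1-\epsilon$ otherwise.

  For the second fix $K>2^{14/\epsilon}$, a large even $B$, and
  $P=13(14+B/2)$. In both cases $\alpha\leq1/14$ and
  $\delta\geq1+14/\log_2K$, so a suitable $J$ can be computed. Then
  $\cdim(G)<1+\epsilon$ if $U$ halts, and $\cdim(G)>1/\epsilon$ otherwise.
  Either algorithm would thus solve the halting problem.
\end{proof}

\section{Open questions}
\label{sec:open}

Our alphabets are large, and depend on the number to be realized. Which
contraction coefficients occur for groups acting on the binary tree?

\smallskip
The construction relies on torsion. Do Theorems~\ref{thm:rho}
and~\ref{thm:dim} hold for iterated monodromy groups of \emph{unbranched}
expanding coverings?

\smallskip
The method says nothing about branched coverings of the $2$-sphere. For an
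expanding Thurston map the role of $1/\rho$ is played by the combinatorial
expansion factor of Bonk and Meyer \cite{BoM}. Is this number always
algebraic?

\end{document}
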